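# Sliding a ball: a short proof of the Molchanov–Nagy dilation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molchanov and Nagy proved that the depth generated by the translates of a dilated convex body $tK$ decreases to a tangent-cone depth. Under a rolling-ball condition, they proved uniform convergence to Tukey's halfspace depth with an explicit error. We give a shorter proof. For the error bound, we cover the support of the measure by one translate and slide it away from the query point. The proof uses fewer hypotheses and gives optimal constants.

## 1. Setting and results

Let $K\subset\mathbb R^d$ be a convex body, that is, a compact convex set with nonempty interior. Let $\mu$ be a Borel probability measure. Write $B_r$ for the closed ball of radius $r$ about the origin, and $\kappa_m$ for the volume of the $m$-dimensional unit ball, with $\kappa_0=1$. For $p\in\partial K$ put
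$$C(p)=\bigcup_{t>0}t(K-p),\qquad T(p)=\operatorname{cl}C(p).$$
Thus $T(p)$ is the tangent cone of $K$ at $p$.

Following Small [7], a family $\mathcal F$ of closed sets defines a depth
$$y\longmapsto\inf\{\mu(F^c):F\in\mathcal F,\ y\notin F\}.$$
We use three families.

- The translates of $tK$ give the $tK$-depth $\mathsf d_t(y)$.
- The translates of the cones $T(p)$ give the tangent-cone depth $\mathsf d_\infty(y)$.
- The closed halfspaces give Tukey's depth $\mathrm{HD}(y)$. This agrees with the usual definition for every $\mu$, since $\{x:\langle x,u\rangle>a\}$ decreases to $\{x:\langle x,u\rangle\ge\langle y,u\rangle\}$ as $a\uparrow\langle y,u\rangle$.

The body $K$ is *smooth* if each boundary point has a unique supporting hyperplane. It satisfies the *rolling-ball condition with radius $\rho>0$* if every supporting hyperplane of $K$ touches a ball of radius $\rho$ contained in $K$. The *slab modulus* of $\mu$ is
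$$\omega(\varepsilon)=\sup_{|u|=1,\ a\in\mathbb R}\mu\{x:a-\varepsilon<\langle x,u\rangle\le a\}.$$

### Previous results

Molchanov and Nagy [5] do not designate a single main theorem. We take it to be their dilation theorem, which has two parts.

1. **Quantitative part** [5, Theorem 5.6, with Lemma 5.5]. Assume the rolling-ball condition, $\operatorname{supp}\mu\subset c+B_R$, and that all hyperplanes are $\mu$-null. For $t\rho>R$ and all $y$,
$$0\le \mathsf d_t(y)-\mathrm{HD}(y)\le\omega(\delta_t),\qquad \delta_t=\frac{R^2}{2(t\rho-R)},$$
and $\omega(\delta_t)\to0$. If $\mu$ has a density bounded by $L$, the error is at most $L\kappa_{d-1}R^{d-1}\delta_t$. They state that the order $1/t$ is sharp, naming an example but omitting the computation.

2. **Qualitative part** [5, Proposition 5.1, Theorem 5.2, Corollary 5.3]. The depth $\mathsf d_t$ is nonincreasing in $t$. It tends to $\mathsf d_\infty$ if the boundaries of all translated tangent cones are $\mu$-null. For smooth $K$ the limit is $\mathrm{HD}$.

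I know of no other proof of these statements. Two earlier results are related to the qualitative part. Merkle [4] showed that the family of all Euclidean balls generates halfspace depth. Kabluchko, Marynych and Molchanov [3] described hulls with respect to homothets of $K$ by translated tangent cones.

The other headline result of [5], the centerpoint constant, is treated in Section 6.

### What is proved here

**Theorem 1.** *Let $K$ satisfy the rolling-ball condition with radius $\rho$, and let $\operatorname{supp}\mu\subset c+B_R$ with $R>0$. For $r=t\rho\ge R$ put*
$$\sigma=r-\sqrt{r^2-R^2}.$$

*(a) For every $y$, we have $0\le \mathsf d_t(y)-\mathrm{HD}(y)\le\omega(\sigma)$.*

*(b) If $\mu$ has a density bounded by $L$, this difference is at most $L\kappa_{d-1}R^{d-1}\sigma$.*

*(c) If all hyperplanes are $\mu$-null, then $\omega(\varepsilon)\to0$ as $\varepsilon\downarrow0$. Hence $\mathsf d_t\to\mathrm{HD}$ uniformly.*

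This contains the quantitative part at full strength, because $\sqrt{r^2-R^2}\ge r-R$ gives
$$\sigma=\frac{R^2}{r+\sqrt{r^2-R^2}}\le\frac{R^2}{2r-R}.$$
The last expression is at most $R^2/(t\rho)$, and it is less than $\delta_t$ whenever $\delta_t$ is defined.

**Theorem 2.** *For every convex body $K$, every $\mu$ and every $y$,*
$$\mathsf d_t(y)\downarrow \mathsf d_\infty(y)\qquad\text{as }t\uparrow\infty.$$
*If $K$ is smooth, then $\mathsf d_\infty=\mathrm{HD}$.*

The main contribution is the shorter proof, given in full in Sections 2 and 3. It uses no result of [5]. The statements also improve on [5] in two ways:

- Theorem 1(a) and Theorem 2 have no null-set hypothesis, so they apply to empirical measures.
- The width $\sigma$ is smaller than $\delta_t$, and it is optimal. Section 5 proves this and also finds the asymptotically optimal constant in (b).

## 2. Proof of Theorem 1

**Parts (a) and (b).** A closed convex set missing $y$ lies in a closed halfspace missing $y$. Hence $\mathrm{HD}\le\mathsf d_t$.

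For the upper bounds, take $c=0$ and fix a halfspace $H=\{x:\langle x,u\rangle\le a\}$ missing $y$, with $|u|=1$. Regard $u$ as pointing upwards. Write points as $(v,\xi)$, with horizontal part $v\in u^\perp$ and height $\xi$. The rolling-ball condition gives a translate $G_0$ of $tK$ with
$$\operatorname{supp}\mu\subset B_r\subset G_0\subset\{\xi\le r\}.$$
If $a\ge r$, then $G_0$ misses $y$, so $\mathsf d_t(y)=0$ and we are done. Otherwise slide $G_0$ down by $r-a$. The resulting translate $G$ lies in $H$, so it misses $y$.

Each point $(v,\xi)$ of the support lies on a vertical chord of $B_r$. The top of this chord is at height $r-s(v)$, where
$$s(v)=r-\sqrt{r^2-|v|^2}\le\sigma .$$
After the slide, the chord lies in $G$. Its bottom is still below the point, and its top is at height $a-s(v)$. So the point is still covered unless $\xi>a-s(v)$. Therefore
$$\mathsf d_t(y)\le\mu(G^c)\le\mu(H^c)+\mu(E),\qquad E=\{(v,\xi):|v|\le R,\ a-s(v)<\xi\le a\}. \tag{1}$$

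The set $E$ lies in the cylinder $\{|v|\le R,\ a-\sigma<\xi\le a\}$. Thus $\mu(E)\le\omega(\sigma)$, and in case (b) also $\mu(E)\le L\kappa_{d-1}R^{d-1}\sigma$. Take the infimum over $H$ in (1).

**Part (c).** Let $X_0,\dots,X_d$ be independent with law $\mu$, and let $W$ be the minimal width of their convex hull. Since hyperplanes are null, each $X_i$ almost surely avoids the affine hull of its predecessors. So $W>0$ almost surely. If all $d+1$ points fall in a given slab of width $\varepsilon$, then $W\le\varepsilon$. Hence
$$\omega(\varepsilon)^{d+1}\le\mathbb P(W\le\varepsilon)\longrightarrow0\qquad(\varepsilon\downarrow0). \tag{2}$$
Since $\sigma\to0$ as $t\to\infty$, uniform convergence follows from (a). ∎

## 3. Proof of Theorem 2

Fix $y$, and let
$$I=\{(z,p)\in\mathbb R^d\times\partial K:\ y\notin z+T(p)\}.$$
We claim that, for every $t$, *the translates of $tK$ missing $y$ are exactly the sets $z+t(K-p)$ with $(z,p)\in I$.*

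These sets do miss $y$, since $t(K-p)\subset T(p)$. Conversely, let $G$ be a translate missing $y$, and let $z$ be its point nearest to $y$. Then $G=z+t(K-p)$ for some $p\in\partial K$. The halfspace $\{x:\langle x-z,y-z\rangle\le0\}$ misses $y$ and contains $G$. It is a closed cone with apex $z$, so it also contains $z+T(p)$. This proves the claim.

The index set $I$ does not depend on $t$, and $t(K-p)$ increases to $C(p)$. Interchanging the infima over $t$ and over $I$ gives
$$\mathsf d_t(y)=\inf_{I}\mu\big((z+t(K-p))^c\big)\ \downarrow\ \inf_{I}\mu\big((z+C(p))^c\big). \tag{3}$$
Under the boundary-null hypothesis of [5], the right side is already $\mathsf d_\infty(y)$.

For general $\mu$, the right side is at least $\mathsf d_\infty(y)$, since $C(p)\subset T(p)$. For the reverse inequality, take $(z,p)\in I$. As $T(p)$ is closed, we have $(z-w,p)\in I$ for any sufficiently short $w\in\operatorname{int}C(p)$. A convex cone $C$ satisfies $\operatorname{int}C+\operatorname{cl}C\subset C$. Hence $z+T(p)\subset(z-w)+C(p)$, as required.

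If $K$ is smooth, each $T(p)$ is a halfspace, and every direction is an outer normal at some $p$. The translated tangent cones are then exactly the closed halfspaces, so $\mathsf d_\infty=\mathrm{HD}$. ∎

## 4. Comparison with the original proof

Two ideas are shared with [5]: dilating about a boundary point, and comparing a halfspace with a tangent ball at the cost of a slab. Approximation by large balls is also classical in strong convexity; see Polovinkin [6]. The savings are in three places.

1. **No quadratic estimate.** The proof in [5] discards null halfspaces and truncates the offset $a$ so that the hyperplane meets $c+B_R$. It then checks membership in the tangent ball by a quadratic inequality, which needs both an upper and a lower bound on the distance to the hyperplane. We start from a ball that already covers the support, so points can be lost only through its top. This leaves one trivial case and no inequality to verify.

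2. **No compactness lemma.** Lemma 5.5 of [5] argues by contradiction. It bounds the offsets, extracts a convergent sequence of hyperplanes, and passes through neighbourhoods of the limit. Inequality (2) replaces these steps and does not use compact support. It is the $d$-dimensional form of the familiar symmetrisation bound for concentration functions, and I claim no novelty for the device itself.

3. **One formula for monotonicity and the limit.** In [5], monotonicity and the two inequalities for the limit are three separate arguments, two of which use separation. Here all three are read off from (3).

## 5. Optimality

This section is not needed for Theorems 1 and 2. In particular, it proves the sharpness assertion of [5].

**Proposition 3.**

*(i) In Theorem 1(b), the bound improves to*
$$\mathsf d_t(y)-\mathrm{HD}(y)\le\frac{d-1}{d+1}\,L\kappa_{d-1}R^{d-1}\sigma. \tag{4}$$

*(ii) Let $d\ge2$, $K=B_1$ and $y=0$, and let $\mu$ be uniform on $B_1$. Take $R=\rho=1$ and $L=1/\kappa_d$. Then the ratio of the two sides of (4) tends to $1$ as $t\to\infty$.*

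*(iii) Let $d=3$ and $K=B_1$, and let $\mu$ be uniform on the unit sphere. Take $R=\rho=1$. Then the upper bound in Theorem 1(a) is attained for every $t\ge1$.*

*Proof.* For $|v|\le R$, the identity $s(v)=|v|^2/(r+\sqrt{r^2-|v|^2})$ gives
$$\frac{|v|^2}{2r}\le s(v)\le\frac{\sigma|v|^2}{R^2}.$$
We also use
$$\int_{\{v\in u^\perp:\,|v|\le b\}}|v|^2\,dv=\frac{d-1}{d+1}\,\kappa_{d-1}b^{d+1}.$$

(i) The set $E$ in (1) has volume $\int_{|v|\le R}s(v)\,dv$. The upper bound on $s(v)$ now gives (4).

(ii) Here $r=t$ and $\mathrm{HD}(0)=1/2$. A ball of radius $t$ missing $0$ has centre $-\lambda u$, with $|u|=1$ and $\lambda>t$. It is therefore disjoint from $\{\xi>0\}$ and from the layer
$$\{(v,\xi):|v|^2\le1-\sigma^2,\ -s(v)<\xi\le0\}.$$
This layer lies in $B_1$, because $s(v)\le\sigma$. The lower bound on $s(v)$ yields
$$\mathsf d_t(0)-\frac12\ge\frac{d-1}{d+1}\cdot\frac{\kappa_{d-1}}{\kappa_d}\cdot\frac{(1-\sigma^2)^{(d+1)/2}}{2t}.$$
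Since $\sigma\sim1/(2t)$, this matches (4) asymptotically.

(iii) By Archimedes' theorem, $\langle x,u\rangle$ is uniform on $[-1,1]$ under $\mu$ for each unit vector $u$. So $\omega(\sigma)=\sigma/2$, and a point $y$ with $|y|=\sigma$ has $\mathrm{HD}(y)=(1-\sigma)/2$.

A ball of radius $t$ missing $y$ has a centre $m$ with $|m|>t-\sigma=\sqrt{t^2-1}$. Every unit vector $x$ in this ball satisfies
$$2\langle x,m\rangle\ge1+|m|^2-t^2>0.$$
So the ball has mass at most $1/2$. Hence $\mathsf d_t(y)\ge1/2=\mathrm{HD}(y)+\omega(\sigma)$. ∎

## 6. The centerpoint constant

For completeness we also prove [5, Theorem 2.7 and Corollary 2.8]. No new idea is claimed here. The lower bound is the classical Helly argument for centerpoints (see [1, 2]), and the extremal configuration is that of [5]. The only saving is that one cyclic construction proves both sharpness statements.

Let $h$ be the least integer such that a finite family of translates of $K$ has a common point whenever every subfamily of at most $h$ members does. Then $2\le h\le d+1$, the upper bound being Helly's theorem.

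**Theorem 4** (Molchanov–Nagy). *Every $\mu$ has a point of $K$-depth at least $1/h$. Every empirical measure on $n$ points, with repetitions allowed, has a point of $K$-depth at least $\lceil n/h\rceil/n$. In both cases the bound equals the maximal depth of some such measure.*

*Proof.* By the union bound, any $h$ or fewer translates $G$ with $\mu(G^c)<1/h$ have a common point. By the definition of $h$ and compactness, all such translates have a common point. This point has depth at least $1/h$. Empirical depths are multiples of $1/n$, which gives the second bound.

By minimality of $h$, there are translates $G_1,\dots,G_h$ with empty intersection, any $h-1$ of which meet. For $j=1,\dots,n$, choose $x_j$ lying in every $G_i$ with $i\not\equiv j\pmod h$. Each $G_i$ omits at most $\lceil n/h\rceil$ of these points, and each $y$ is missed by some $G_i$. So the empirical depth is everywhere at most $\lceil n/h\rceil/n$. Taking $n=h$ gives the value $1/h$. ∎
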